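\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Self-dual Einstein manifolds with Heisenberg symmetry from a first-order system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the classification, due to Cort\'es and Murcia, of the self-dual Einstein four-manifolds on which the Heisenberg group acts principally and isometrically with non-degenerate orbits. The Levi-Civita connection on one half of the two-forms satisfies a first-order system, which we solve by three-dimensional vector algebra, in Riemannian and neutral signature at once. We decide geodesic completeness in every case, including a neutral-signature branch that they left open. In the Ricci-flat case the same method shows that their list must be enlarged, and yields the full one.
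\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An isometric action with hypersurface orbits turns the Einstein equation into ordinary differential equations, and in dimension four self-duality often makes these explicitly solvable. The three-dimensional Heisenberg group $\He$ is of particular interest, since it survives as a symmetry of the one-loop deformed universal hypermultiplet of string theory \cite{AMTV,RSV}. The complete members of that family were determined in \cite{ACDM}, and were characterized among the Einstein metrics with symmetry $\mathrm{SO}(2)\ltimes\He$ in \cite{CS}. Antoniadis, Derendinger, Petropoulos and Siampos \cite{ADPS} showed that the additional $\mathrm{SO}(2)$ is automatic for Riemannian self-dual Einstein metrics of non-zero scalar curvature. They diagonalize the metric, write out the Einstein equations and then impose the condition on the Weyl tensor.

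Cort\'es and Murcia \cite{CM} treated Riemannian and neutral signature together with the question of completeness. For each causal character of the center of $\He$ they bring an evolving frame to normal form, obtain the Ricci and Weyl tensors by computer algebra, and integrate a system which is cubic in one of the derivatives.

Our aim is a proof that needs no ansatz for the metric and no component of the Ricci or Weyl tensor. We take as unknown the Levi-Civita connection $A$ on the half of the two-forms where the Weyl tensor vanishes. When the Einstein constant is non-zero, one algebraic observation does most of the work: \emph{the value of $A$ on the center of $\He$ points in a fixed direction}. This gives the constancy of the causal character, the form of the metric and the coordinate in which the equations integrate.

The formulation in terms of $A$ is classical. It is due to Pleba\'nski \cite{P}, Samuel \cite{S} and Capovilla, Jacobson and Dell \cite{CJD}, see also \cite{F}, and first-order equations of this kind were used for diagonal Bianchi IX metrics in \cite{CGLP}. In the Ricci-flat case we also borrow the variables of Ashtekar, Jacobson and Smolin \cite{AJS} and the description of $A$ as a Lie algebra homomorphism from \cite{BEPS}. Our contribution is the direct solution of the system for $\He$.

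The manifolds in question have the form $(\I\times\He,\ g=\eps\,\d t^2+\chi_t)$, where $\I$ is an open interval and the left-invariant metrics $\chi_t$ are Riemannian if $\eps=1$ and of signature $(-,+,+)$ if $\eps=-1$. We call $g$ self-dual if one half of its Weyl tensor vanishes, and we write
\[
\mathrm{Ric}^g=\Lambda g\,,\qquad \lambda=-\frac{\eps\Lambda}{3}\,.
\]
By $(\sigma_1,\sigma_2,\sigma_3)$ we denote a left-invariant coframe with $\d\sigma_1=\d\sigma_2=0$ and $\d\sigma_3=-\sigma_1\wedge\sigma_2$. The normal forms below hold for a suitable such coframe and a suitable coordinate on $\I$.

The article is organized as follows. Section \ref{sec:2} sets up the first-order system and a criterion for completeness. In Section \ref{sec:3} we solve the system for $\Lambda\neq0$, the quaternionic (para)K\"ahler case, and obtain the main result.

\begin{thm}\label{thm:main}
Let $(M,g)$ be a self-dual Einstein Heisenberg four-manifold with $\Lambda\neq0$. The center has the same causal character on all orbits. If it is not lightlike, then
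\begin{equation}\label{eq:main}
\eps g=\frac{1}{2\lambda\rho^2}\left(\frac{\rho+2\gamma}{\rho+\gamma}\,\d\rho^2+2(\rho+2\gamma)(\nu_1\sigma_1^2+\nu_2\sigma_2^2)+4\nu_1\nu_2\,\frac{\rho+\gamma}{\rho+2\gamma}\,\sigma_3^2\right),
\end{equation}
where $\gamma\in\R$ and $\rho$ ranges over an open interval in
\[
\mathcal D=\{\rho\in\R \mid \rho\neq0\,,\ \rho+\gamma>0\,,\ \lambda(\rho+2\gamma)>0\}\,.
\]
Here $(\nu_1,\nu_2)$ is $(1,1)$ in the Riemannian case, $(-1,-1)$ for timelike center and $(1,-1)$ for spacelike center. Conversely, all these metrics are self-dual and Einstein with constant $\Lambda$. Such a metric is complete if and only if it is Riemannian, $\Lambda<0$, $\gamma\geq0$ and $\rho$ ranges over $(0,\infty)$.
\end{thm}

This contains \cite[Theorems 1.2 and 1.3]{CM}, whose parametrization by initial data is recovered in Proposition \ref{prop:k}. The range of $\rho$ does not depend on the signs, so changing $\nu_1$ matches timelike and spacelike solutions one-to-one. The incompleteness of the neutral metrics with $\gamma>0$ and $\rho>0$ was conjectured in \cite[Section 3.1.2]{CM} on numerical evidence.

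The solutions with $\gamma=0$ are called stationary. They and the lightlike solutions are described by the next two results, which are \cite[Theorems 1.1 and 1.4]{CM}.

\begin{thm}\label{thm:stat}
A stationary solution has $\eps\Lambda=-6k^2$ for some $k>0$, and
\[
\eps g=\d t^2+e^{2kt}(\nu_1\sigma_1^2+\nu_2\sigma_2^2)+4k^2\nu_1\nu_2\,e^{4kt}\sigma_3^2\,.
\]
For $\I=\R$ it is isometric to an open orbit of a solvable group $\R\ltimes\He$ on the symmetric space
\[
\frac{\mathrm{SU}(2,1)}{\mathrm S(\mathrm U(1)\times\mathrm U(2))}\,,\qquad
\frac{\mathrm{SU}(1,2)}{\mathrm S(\mathrm U(1)\times\mathrm U(1,1))}\,,\qquad
\frac{\mathrm{SL}(3,\R)}{\mathrm S(\mathrm{GL}(1,\R)\times\mathrm{GL}(2,\R))}
\]
in the Riemannian, timelike and spacelike case respectively. In the first two cases the group is the solvable Iwasawa subgroup. Only the Riemannian solution is complete.
\end{thm}

\begin{thm}\label{thm:light}
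The self-dual Einstein Heisenberg four-manifolds with $\Lambda\neq0$ and lightlike center have $\Lambda>0$ and are exactly those given by
\begin{equation}\label{eq:light}
-g=\d t^2+e^{-2\sqrt{\Lambda/3}\;t}\,(2\sigma_1\sigma_3-\sigma_2^2)\,.
\end{equation}
They have constant curvature, so they are conformally flat, and they are incomplete.
\end{thm}

Section \ref{sec:4} deals with $\Lambda=0$, the (para)hyperK\"ahler case.

\begin{thm}\label{thm:hk}
The self-dual Ricci-flat Heisenberg four-manifolds are exactly those for which $\eps g$ is one of the following, on an open subinterval of the stated range of $u$:
\begin{align*}
\mathrm{(a)}\quad& u\,e^{2\kappa u}(\d u^2+\nu_1\sigma_1^2)+\nu_2u\,\sigma_2^2+\nu_1\nu_2u^{-1}\sigma_3^2\,, && u>0\,,\ \kappa\in\R\,,\ \nu_i=\pm1\,,\\
\mathrm{(b)}\quad& u\,(\d u^2+2\sigma_1\sigma_2+\kappa u\,\sigma_1^2)-u^{-1}\sigma_3^2\,, && u>0\,,\ \kappa\neq0\,,\\
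\mathrm{(c)}\quad& e^{2\kappa u}(\d u^2-\sigma_1^2)+2\sigma_2\sigma_3-2u\,\sigma_2^2\,, && u\in\R\,,\ \kappa\neq0\,,\\
\mathrm{(d)}\quad& \d u^2+2\sigma_1\sigma_3-\sigma_2^2+\kappa u\,\sigma_1^2\,, && u\in\R\,,\ \kappa\in\R\,.
\end{align*}
On all of $\R\times\He$ the metric $\mathrm{(d)}$ is isometric to flat $\R^{2,2}$, and no other metric in the list is complete. If $\He$ preserves each form of a (para)hyperK\"ahler triple, then the metric is $\mathrm{(a)}$ with $\kappa=0$ or $\mathrm{(d)}$.
\end{thm}

Here we depart from \cite[Theorem 1.5]{CM}, which lists only (a) with $\kappa=0$ and flat space. That statement is true when $\He$ preserves the triple, but it is false in general, see Remark \ref{rem:counter}. We claim no novelty for the individual metrics. In particular, the Riemannian metric (a) with $\kappa\neq0$ is the known triaxial Bianchi II metric \cite{VB,BEPS,ADPS}, and diagonal metrics of neutral signature were studied in \cite{AFI}.

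\section{Heisenberg four-manifolds and their self-dual connection}\label{sec:2}

In this section we fix conventions and reduce the self-dual Einstein condition to equations for six vectors in $\R^3$.

\subsection{Standard bases}

A basis $(X_1,X_2,X_3)$ of the Lie algebra of $\He$ is \emph{standard} if $[X_1,X_2]=X_3$. Then $X_3$ spans the center. Any two elements that are independent modulo the center can serve as $X_1,X_2$. The dual coframe is $(\sigma_1,\sigma_2,\sigma_3)$, and there are global coordinates with
\[
\sigma_1=\d x\,,\qquad\sigma_2=\d y\,,\qquad\sigma_3=\d z-x\,\d y\,,
\]
in which the product is $(x_0,y_0,z_0)(x,y,z)=(x_0+x,\,y_0+y,\,z_0+z+x_0y)$.

\subsection{Heisenberg four-manifolds}

\begin{mydef}
A \emph{Heisenberg four-manifold} is a connected Riemannian or neutral-signature four-manifold with a principal isometric action of $\He$ whose orbits are non-degenerate.
\end{mydef}

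As in \cite{CM}, we pass to the universal cover if the orbit space is a circle, and we disregard the overall sign of $g$. The invariant unit normal field of the orbits is geodesic. Its flow gives $M=\I\times\He$ and $g=\eps\,\d t^2+\chi_t$ as in the introduction. Dots denote $t$-derivatives, and we translate $t$ so that $0\in\I$ when convenient.

\begin{lem}\label{lem:compl}
\begin{enumerate}[(i)]
\item If $\I\neq\R$, then $g$ is incomplete. If $\I=\R$ and $g$ is Riemannian, then $g$ is complete.
\item Suppose that $\eps g=\d t^2-B(t)^2\sigma_2^2+(\text{terms in }\sigma_1,\sigma_3)$ with $B>0$. If $\int B\,\d t$ converges at an end of $\I$, then $g$ is incomplete.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The $t$-lines are geodesics, which gives the first claim. In the second situation a geodesic of finite length stays in some $[t_1,t_2]\times\He$. The unit tangent bundle over this set is compact modulo $\He$. Geodesics starting there thus exist for a uniform time, and ours can be extended.

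(ii) The function $\int\d t/B-y$ has the null gradient $B^{-1}\p_t+B^{-2}X_2$ with respect to $\eps g$. The integral curves of a null gradient are geodesics. These ones have affine parameter $\int B\,\d t$, so they run to an end of $\I$ in finite time.
\end{proof}

\subsection{The first-order system}

Let $V=\R^3$ carry the scalar product $\mathrm{diag}(1,\eps,\eps)$. Put $|v|^2=\langle v,v\rangle$ and define the cross product by $\langle u\times v,w\rangle=\det(u,v,w)$. The Gram determinant is $1$ for both values of $\eps$, so in both cases
\[
u\times(v\times w)=\langle u,w\rangle v-\langle u,v\rangle w\,,\qquad |u\times v|^2=|u|^2|v|^2-\langle u,v\rangle^2\,,
\]
and $u\times v=0$ exactly when $u,v$ are dependent. We write
\[
\eps g=\d t^2+\langle E,E\rangle\,,\qquad E=\sum_iE_i(t)\,\sigma_i\,,\qquad \Sigma=\d t\wedge E+\tfrac12E\times E\,,
\]
where $(E_1,E_2,E_3)$ is a basis of $V$. The components of $\Sigma$ are, up to a constant factor, an orthonormal frame of an eigenbundle $\bigwedge^+$ of the Hodge star. Replacing $E$ by $-E$ gives the other eigenbundle.

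We use two standard facts, valid for any orthonormal coframe on a four-manifold; see \cite{AHS} and \cite[Sections 2.1 and 2.2]{F}.
\begin{enumerate}[(F1)]
\item The Levi-Civita connection form of $\bigwedge^+$, defined by $\nabla\Sigma=-A\times\Sigma$, is the unique $V$-valued one-form with $\d\Sigma+A\times\Sigma=0$.
\item In its curvature $F=\d A+\frac12A\times A$, the $\bigwedge^+$-part represents $-(W^++\mathrm{scal}/12)$ and the $\bigwedge^-$-part represents the trace-free Ricci tensor of $\eps g$. Hence $F=\lambda\Sigma$ if and only if $W^+=0$ and $\mathrm{Ric}^g=\Lambda g$.
\end{enumerate}
Both are pointwise algebraic statements about the two-jet of the coframe. They persist under complexification and so hold in neutral signature too. As a check on the signs, hyperbolic space with $E=e^t(\d x,\d y,\d z)$ has $A=E$ and $F=\Sigma$.

\begin{prop}\label{prop:system}
The metric $g$ is self-dual and Einstein with constant $\Lambda$ if and only if, for some choice of $E$, there is a form $A=\sum_iA_i(t)\,\sigma_i$ with
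\begin{align}
\dot A_i&=\lambda E_i\qquad(i=1,2,3)\,,\label{eq:1}\\
A_3\times A_i&=\lambda\,E_3\times E_i\qquad(i=1,2)\,,\label{eq:2}\\
A_1\times A_2-A_3&=\lambda\,E_1\times E_2\,,\label{eq:3}
\end{align}
and $\d\Sigma+A\times\Sigma=0$. For $\lambda\neq0$ the last condition follows from the others.
\end{prop}

\begin{proof}
For $A$ of this form we have
\begin{align*}
F(\p_t,X_i)&=\dot A_i\,,& F(X_i,X_j)&=A_i\times A_j-A([X_i,X_j])\,,\\
\Sigma(\p_t,X_i)&=E_i\,,& \Sigma(X_i,X_j)&=E_i\times E_j\,.
\end{align*}
Thus \eqref{eq:1}--\eqref{eq:3} say that $F=\lambda\Sigma$, and sufficiency follows from (F1) and (F2). For necessity, obtain $E$ by parallel transport along the $t$-lines from one orbit, and choose its sign so that $W^+=0$. Then $\Sigma$ is invariant and parallel along $\p_t$, so the connection form has the required shape. The last assertion is the Bianchi identity $\d F+A\times F=0$.
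\end{proof}

\section{Quaternionic (para)K\"ahler solutions}\label{sec:3}

Throughout this section $\lambda\neq0$. Everything rests on the following lemma.

\begin{lem}\label{lem:key}
Let $(E,A)$ solve \eqref{eq:1}--\eqref{eq:3} and put $a_i=A_i(0)$. There are a constant vector $n$, completing $a_1,a_2$ to a basis of $V$, nowhere vanishing functions $\mu,f,r$ and functions $p_1,p_2$ with $p_i(0)=0$ such that
\begin{gather}
A_3=\mu E_3=rn\,,\qquad A_i=fa_i+p_in\quad(i=1,2)\,,\qquad \dot f=\mu f\,,\qquad\mu\dot r=\lambda r\,,\label{eq:shape}\\
f^2(\lambda-\mu^2)\,a_1\times a_2+f(\lambda p_1-\mu\dot p_1)\,n\times a_2+f(\lambda p_2-\mu\dot p_2)\,a_1\times n=\lambda r\,n\,.\label{eq:key}
\end{gather}
In particular, the causal character of the center is constant.
\end{lem}

\begin{proof}
By \eqref{eq:2}, the vector $A_3$ is non-zero and orthogonal to both $E_3\times E_1$ and $E_3\times E_2$. Hence $A_3=\mu E_3$ with $\mu$ nowhere zero. Now \eqref{eq:1} gives $\mu\dot A_3=\lambda A_3$, so $A_3=rn$ with $n$ constant and $\mu\dot r=\lambda r$.

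Equation \eqref{eq:2} becomes $E_3\times(\mu A_i-\dot A_i)=0$, that is, $\dot A_i\equiv\mu A_i$ modulo $n$. Therefore $A_i\equiv fa_i$ with $f=\exp\int_0^t\mu$. Since $\lambda E_i\equiv\mu fa_i$ and $E_3$ is a multiple of $n$, the vectors $a_1,a_2,n$ form a basis. Finally, \eqref{eq:key} is \eqref{eq:3} written as $\lambda A_1\times A_2-\dot A_1\times\dot A_2=\lambda A_3$.
\end{proof}

\subsection{Riemannian, timelike and spacelike solutions}

\begin{prop}\label{prop:nonnull}
The solutions with $|n|^2\neq0$ give exactly the metrics \eqref{eq:main}.
\end{prop}

\begin{proof}
At $t=0$ the form $A$ is an isomorphism onto $V$ that takes the center to $\R n$. So we can choose $X_1,X_2$ such that $a_1,a_2$ is an orthonormal basis of $n^\perp$. Put $\nu_i=|a_i|^2$, ordered so that $\nu_1\geq\nu_2$, and scale $n$ so that $n=a_1\times a_2$. Then $|n|^2=\nu_1\nu_2$.

The $n^\perp$-part of \eqref{eq:key} reads $\mu\dot p_i=\lambda p_i$, whence $p_1=p_2=0$. With $\rho=1/r$, what remains of \eqref{eq:shape} and \eqref{eq:key} is
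\begin{equation}\label{eq:red}
\dot f=\mu f\,,\qquad\mu\dot\rho=-\lambda\rho\,,\qquad\rho f^2(\lambda-\mu^2)=\lambda\,.
\end{equation}
As $\dot\rho\neq0$, we may use $\rho$ as a coordinate, and
\[
\frac{\d}{\d\rho}(\rho^2f^2)=2\rho f^2\Big(1-\frac{\mu^2}{\lambda}\Big)=2\,.
\]
Hence, for a constant $\gamma$,
\begin{equation}\label{eq:sol}
f^2=\frac{2(\rho+\gamma)}{\rho^2}\,,\qquad\mu^2=\frac\lambda2\,\frac{\rho+2\gamma}{\rho+\gamma}\,,\qquad\d t=-\frac{\mu}{\lambda\rho}\,\d\rho\,.
\end{equation}
Positivity of $f^2$ and $\mu^2$ means that $\rho\in\mathcal D$. Inserting $E_i=\mu fa_i/\lambda$ for $i=1,2$ and $E_3=n/(\mu\rho)$ into $\d t^2+\langle E,E\rangle$ gives \eqref{eq:main}.

Conversely, on an interval in $\mathcal D$ define $f,\mu,t$ by \eqref{eq:sol}. The last two equations in \eqref{eq:red} are immediate, and the first follows from $\d\log|f|/\d\rho=-\mu^2/(\lambda\rho)$. Then $A=f(a_1\sigma_1+a_2\sigma_2)+\rho^{-1}n\,\sigma_3$ and $E=\dot A/\lambda$ satisfy \eqref{eq:1}--\eqref{eq:3}.
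\end{proof}

\begin{rem}
Up to a constant, $A_3=n/\rho$ is the Galicki--Lawson moment map \cite{GL} of the central Killing field. Thus $\rho$ is the distinguished coordinate of the Przanowski--Tod form \cite{T}. We do not use either theory.
\end{rem}

\textbf{Proof of Theorem \ref{thm:main}.} After Lemma \ref{lem:key} and Proposition \ref{prop:nonnull}, only completeness is left. For $\lambda>0$ the set $\mathcal D$ is
\[
(-\gamma,0)\cup(0,\infty)\quad\text{if }\gamma\geq0\,,\qquad(-2\gamma,\infty)\quad\text{if }\gamma<0\,.
\]
For $\lambda<0$ it is $(-\gamma,-2\gamma)$, and $\gamma<0$. By \eqref{eq:sol}, $t$ diverges as $\rho\to0$ or $\rho\to\infty$, and has a finite limit as $\rho\to-\gamma$ or $\rho\to-2\gamma$ when $\gamma\neq0$. So $\I=\R$ exactly when $\lambda>0$, $\gamma\geq0$ and $\rho$ ranges over $(0,\infty)$. By Lemma \ref{lem:compl}(i), this settles the Riemannian case and leaves only this branch in neutral signature. There $\nu_2=-1$, and Lemma \ref{lem:compl}(ii) applies with $B^2=(\rho+2\gamma)/(\lambda\rho^2)$, because $B\,|\d t/\d\rho|=O(\rho^{-3/2})$ as $\rho\to\infty$.\hfill$\square$

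In \cite{CM} the solutions are labelled by data on one orbit. Let $2k>0$ be the length of the bracket of two orthonormal vectors orthogonal to the center on that orbit. The translation is as follows.

\begin{prop}\label{prop:k}
We may normalize \eqref{eq:main} so that the value $\rho_0$ of $\rho$ on the chosen orbit satisfies
\begin{equation}\label{eq:cubic}
2\gamma=\rho_0(\lambda\rho_0-1)\,,\qquad4k^2\lambda^2\rho_0^3=\lambda\rho_0+1\,.
\end{equation}
Every real root of the cubic occurs, and the roots are the following.
\begin{enumerate}[(i)]
\item If $\eps\Lambda<0$, there is one positive root $\rho_1$. For it, $\gamma$ has the sign of $-\eps\Lambda-6k^2$.
\item Negative roots $\rho_2,\rho_3$ exist exactly when $\eps\Lambda\leq-81k^2$, and coincide in the case of equality.
\item If $\eps\Lambda>0$, there is a single real root $\rho_4$.
\end{enumerate}
The solution on the component of $\mathcal D$ containing $\rho_0$ is complete exactly when $\eps=1$, $\rho_0=\rho_1$ and $\Lambda\leq-6k^2$.\footnote{The condition $\Lambda<6k^2$ in \cite[Theorem 1.2]{CM} is a misprint for $\Lambda<-6k^2$, which is the one used in its proof.}
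\end{prop}

\begin{proof}
Multiplying $\sigma_1,\sigma_2$ by $c>0$ and $\rho,\gamma,\sigma_3$ by $c^2$ preserves the form of \eqref{eq:main}. Choose $c$ so that $X_1,X_2$ are unit vectors at $\rho_0$. Then $X_3$ has length $2k$ there, and these two conditions read
\[
\rho_0+2\gamma=\lambda\rho_0^2\,,\qquad2(\rho_0+\gamma)=4k^2\lambda^2\rho_0^4\,.
\]
For $\rho_0\neq0$ they are equivalent to \eqref{eq:cubic}, and they imply $\rho_0\in\mathcal D$.

With $\xi=\lambda\rho_0$ the cubic becomes $\psi(\xi):=(1+\xi)/\xi^3=4k^2/\lambda$. On $(0,\infty)$ the function $\psi$ decreases from $\infty$ to $0$, with $\psi(1)=2$. On $(-\infty,0)$ it increases from $0$ to $\psi(-3/2)=4/27$ and then decreases to $-\infty$. Together with $2\gamma=\rho_0(\xi-1)$, this gives (i)--(iii). The last claim follows from Theorem \ref{thm:main}.
\end{proof}

The cubic in \eqref{eq:cubic} is the one solved by radicals in \cite[Section 3.1]{CM}, where the coframe consists of $\sigma_1$, $\sigma_2$ and $-2k\sigma_3$. We also see that $\gamma=0$ is equivalent to $\eps\Lambda=-6k^2$, which is the definition of a stationary solution used there.

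\subsection{Stationary solutions}

\textbf{Proof of Theorem \ref{thm:stat}.} For $\gamma=0$ we have $\rho>0$ and $\lambda=2k^2$. The substitution $\rho=e^{-2kt}/\lambda$ gives the stated metric, and completeness was decided above.

To identify the space, let $\K=\R[j]$ with $j^2=-\nu_1\nu_2$ be the complex or paracomplex numbers. Consider on $\K^3$ the Hermitian form $h$ with
\[
h(v,v)=\tfrac12\nu_1\,v_1\bar v_1-\mathrm{Re}(v_0\bar v_2)\,.
\]
Its special unitary group is $\mathrm{SU}(2,1)$, $\mathrm{SU}(1,2)$ or $\mathrm{SL}(3,\R)$ in the three cases. The symmetric space $S$ in the theorem is the space of $\K$-lines spanned by vectors with $h(v,v)<0$. Its standard metric is
\[
g_S=\frac{h(\d v,v)\,\overline{h(\d v,v)}-h(v,v)\,h(\d v,\d v)}{h(v,v)^2}\,.
\]
Put
\[
v=(1,w,\zeta)\,,\qquad w=x+jy\,,\qquad\zeta=\rho+\tfrac12\nu_1w\bar w+j\nu_1(2z-xy)\,.
\]
Then
\[
h(v,v)=-\rho\,,\qquad h(\d v,\d v)=\tfrac12(\nu_1\sigma_1^2+\nu_2\sigma_2^2)\,,\qquad h(\d v,v)=-\tfrac12\d\rho-j\nu_1\sigma_3\,.
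\]
So $v$ embeds $(0,\infty)\times\He$ as an open subset of $S$, and the pull-back of $g_S$ is $k^2\eps g$.

Let $w_0,\zeta_0$ be the values of $w,\zeta$ at $(\rho,x,y,z)=(0,x_0,y_0,z_0)$. The unipotent maps
\[
(v_0,v_1,v_2)\mapsto(v_0,\ v_1+w_0v_0,\ v_2+\nu_1\bar w_0v_1+\zeta_0v_0)
\]
preserve $h$ and induce the left translations of $\He$. The maps $\mathrm{diag}(c^{-1},1,c)$, $c>0$, preserve $h$ and induce $(\rho,x,y,z)\mapsto(c^2\rho,cx,cy,c^2z)$. Together they generate a triangular group $\R\ltimes\He$ which acts simply transitively on the image. For $\K=\mathbb C$ this is the solvable Iwasawa subgroup.\hfill$\square$

\subsection{Lightlike solutions}

\textbf{Proof of Theorem \ref{thm:light}.} Now $\eps=-1$ and $|n|^2=0$. Pairing \eqref{eq:key} with $n$ gives $\mu^2=\lambda$. Thus $\Lambda=3\lambda>0$, the function $\mu$ is constant, and $f$ and $r$ are constant multiples of $e^{\mu t}$. Dividing \eqref{eq:key} by $f$, we see that the functions $\lambda p_i-\mu\dot p_i$ are constant, so $\ddot p_i=\mu\dot p_i$. Altogether $\ddot A=\mu\dot A$, that is,
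\[
E(t)=e^{\mu t}E(0)\,.
\]
Use the scalar product $\langle E(0),E(0)\rangle$ on the Lie algebra. Choose $X_2$ orthogonal to the center with $|X_2|^2=-1$, and a non-central null vector $X_1\perp X_2$. Scaling $X_1$ and changing the sign of $X_2$ if necessary, we obtain $\langle X_1,[X_1,X_2]\rangle=1$. This gives \eqref{eq:light}, after possibly reversing $t$.

Conversely, $2\sigma_1\sigma_3-\sigma_2^2=\d x\,\d(2z+x^3/3)-\d(y+x^2/2)^2$ is flat. Hence \eqref{eq:light} is the half-space metric of constant curvature $-\lambda$, and $g$ is self-dual and Einstein with constant $\Lambda$. It is incomplete by Lemma \ref{lem:compl}, with $B=e^{-\sqrt\lambda\,t}$.\hfill$\square$

\section{(Para)hyperK\"ahler solutions}\label{sec:4}

Let now $\lambda=0$. Since $M$ is simply connected, $F=0$ means that $\bigwedge^+$ has a parallel orthonormal frame, that is, a (para)hyperK\"ahler triple.

\subsection{A linear system}

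By \eqref{eq:1} the $A_i$ are constant. If $A_3\neq0$, then $A_1$ and $A_2$ are multiples of $A_3$ by \eqref{eq:2}, which contradicts \eqref{eq:3}. So $A_3=0$ and $A_1\times A_2=0$, and in a suitable standard basis $A=a\,\sigma_1$ with $a\in V$ constant. Put
\[
P=E_2\times E_3\,,\qquad Q=E_3\times E_1\,,\qquad R=E_1\times E_2\,,\qquad D=\det(E_1,E_2,E_3)\,.
\]
Then $(P,Q,R)/D$ is the basis dual to $(E_1,E_2,E_3)$, and
\begin{equation}\label{eq:dual}
(DE_1,DE_2,DE_3)=(Q\times R,\ R\times P,\ P\times Q)\,,\qquad D^2=\det(P,Q,R)\,.
\end{equation}

\begin{prop}\label{prop:linear}
Define $s$ by $\d t=-D\,\d s$, and let $Nv=P\times v$. The Ricci-flat solutions are exactly those with $P$ constant, $a=mP$ for some $m\in\R$, and
\begin{equation}\label{eq:QR}
Q=e^{msN^2}Q_0\,,\qquad R=e^{msN^2}(R_0+sNQ_0)\,,
\end{equation}
on an interval where $\det(P,Q,R)>0$. If $(\Gamma^{ij})$ is the inverse of the Gram matrix of $(P,Q,R)$, then
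\begin{equation}\label{eq:gram}
\eps g=\det(P,Q,R)\Big(\d s^2+\sum_{i,j}\Gamma^{ij}\sigma_i\sigma_j\Big)\,.
\end{equation}
\end{prop}

\begin{proof}
On $(X_1,X_2,X_3)$ the equation $\d\Sigma+A\times\Sigma=0$ reads $a\times P=0$. On $(\p_t,X_i,X_j)$ it reads
\[
\tfrac{\d}{\d t}(E_i\times E_j)=A_i\times E_j+E_i\times A_j-E([X_i,X_j])\,,
\]
that is, $\dot P=0$, $\dot Q=E_3\times a$ and $\dot R=a\times E_2-E_3$. So $a=mP$ with $m$ constant, and \eqref{eq:dual} turns the last two equations into
\[
\frac{\d Q}{\d s}=mN^2Q\,,\qquad\frac{\d R}{\d s}=mN^2R+NQ\,.
\]
Their general solution is \eqref{eq:QR}. Conversely, \eqref{eq:dual} recovers $E$ from any triple of positive determinant. Formula \eqref{eq:gram} expresses the duality of the two bases.
\end{proof}

It remains to normalize the constants. The following changes of standard basis preserve the form $A=a\,\sigma_1$.
\begin{itemize}
\item Adding central elements to $X_1,X_2$ adds multiples of $P$ and $Q$ to $R$.
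\item Adding a multiple of $X_2$ to $X_1$ adds a multiple of $P$ to $Q$.
\item Scaling $X_1,X_2$ by $\alpha,\beta$ multiplies $(P,Q,R,D,s)$ by $(\alpha\beta^2,\alpha^2\beta,\alpha\beta,\alpha^2\beta^2,\alpha^{-2}\beta^{-2})$. In particular, $P$ and $Q$ can be scaled independently.
\end{itemize}
If $m=0$, every standard basis is allowed, and $P$ can be given any direction in the plane $E_3^\perp=\mathrm{span}(P,Q)$. Recall also that $N^2v=\langle P,v\rangle P-|P|^2v$.

\subsection{Normal forms}

\begin{prop}\label{prop:ab}
If the center is non-null on some orbit, the metric is $\mathrm{(a)}$ or $\mathrm{(b)}$.
\end{prop}

\begin{proof}
Let $s=0$ on that orbit. The plane $\mathrm{span}(P,Q_0)$ is non-degenerate, and for $m=0$ we take $P$ non-null. We can make $R_0$ orthogonal to this plane, hence a multiple of $NQ_0$. After a translation of $s$, \eqref{eq:QR} then gives $R=s\,P\times Q$. The vector $P\times Q=e^{-m|P|^2s}NQ_0$ is non-null for all $s$, and \eqref{eq:gram} becomes
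\[
\eps g=s\,|P\times Q|^2\,\d s^2+s\,|\sigma_1Q-\sigma_2P|^2+s^{-1}\sigma_3^2\,,\qquad s\,|P\times Q|^2>0\,.
\]
The second and third changes of basis preserve the relation $R=s\,P\times Q$. We use them as follows.

If $P$ is non-null, make $P,Q_0$ orthonormal, with $|P|^2=\nu_1$ and $|Q_0|^2=\nu_2$. Then $Q=e^{-m\nu_1s}Q_0$, and we obtain (a) with $u=\nu_1\nu_2s$ and $\kappa=-m\nu_2$.

If $P$ is null, make $Q_0$ null with $\langle P,Q_0\rangle=1$. Then $Q=Q_0+msP$ and $|P\times Q|^2=-1$, and we obtain (b) with $u=-s$ and $\kappa=2m$.
\end{proof}

\begin{prop}\label{prop:cd}
If the center is null on some orbit, the metric is $\mathrm{(c)}$ or $\mathrm{(d)}$.
\end{prop}

\begin{proof}
Let $s=0$ on that orbit. The plane $\mathrm{span}(P,Q_0)$ is now negative semi-definite, with null line spanned by $P\times Q_0$. For $m=0$ we take $P$ null.

If $P$ is non-null, arrange that $|P|^2=-1$ and $Q_0\perp P$, so that $Q_0$ is null. Since $N^2=1$ on $P^\perp$, we have $NQ_0=\pm Q_0$, and the sign of $P$ can be chosen so that $NQ_0=Q_0$. Make $R_0$ null and orthogonal to $P$. By a scaling that fixes $P$, arrange that $\langle Q_0,R_0\rangle=\det(P,Q_0,R_0)=1$. Then $Q=e^{ms}Q_0$ and $R=e^{ms}(R_0+sQ_0)$, and \eqref{eq:gram} is (c) with $u=s$ and $\kappa=m$.

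If $P$ is null, the same steps with the roles of $P$ and $Q_0$ exchanged give $|Q_0|^2=-1$, $P\times Q_0=P$ and a null vector $R_0\perp Q_0$ with $\langle P,R_0\rangle=1$. Then $Q=Q_0$ and $R=R_0+(1+m)sP$, and \eqref{eq:gram} is (d) with $u=s$ and $\kappa=-2(1+m)$.
\end{proof}

\textbf{Proof of Theorem \ref{thm:hk}.} Propositions \ref{prop:ab} and \ref{prop:cd} give the list. The normalized data in their proofs exist for every $m$, so all the listed metrics are solutions by Proposition \ref{prop:linear}.

For (a) and (b), $t$ has a finite limit as $u\to0$. For (c) it has a finite limit as $\kappa u\to-\infty$. These metrics are therefore incomplete by Lemma \ref{lem:compl}(i). The metric (d) equals
\[
\d\big(u-\tfrac14\kappa x^2\big)^2-\d\big(y+\tfrac12x^2\big)^2+\d x\;\d\big(2z+\kappa xu+\tfrac1{12}(4-\kappa^2)x^3\big)\,,
\]
and the four functions appearing here are global coordinates on $\R^4$.

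Finally, an invariant section $\langle v(t),\Sigma\rangle$ of $\bigwedge^+$ is parallel if and only if $\dot v=0$ and $a\times v=0$. An invariant triple therefore forces $m=0$, for which we obtained only (a) with $\kappa=0$ and (d).\hfill$\square$

\begin{rem}\label{rem:counter}
The metric (a) with $\kappa=0$ takes the form given in \cite[Theorem 1.5]{CM}, with $k=1/2$, under $u=(1\pm3t/2)^{2/3}$. To see that the list there is too short, let $L=\frac12\chi_t^{-1}\dot\chi_t$ be the shape operator of the orbits. The Jacobi operator of $\p_t$ is $-\dot L-L^2$. When $\mathrm{Ric}^g=0$ and $W^+=0$, it is conjugate to half the Weyl operator $W^-$ of $\eps g$. For (a) its eigenvalues are
\[
\frac{e^{-2\kappa u}}{2u^3}\,\big(1,\ 1+\kappa u,\ -2-\kappa u\big)\,.
\]
Two of them coincide identically if $\kappa=0$, while for $\kappa\neq0$ they are generically distinct. So the two cases are not locally isometric. For (c) the Jacobi operator maps $X_2$ to $-\kappa e^{-2\kappa u}X_3$, so this lightlike solution is not flat. The argument in \cite[Section 4]{CM} starts from one invariant parallel two-form. Such a form always exists, namely $\langle P,\Sigma\rangle$, but its existence does not force $m=0$.
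\end{rem}

\end{document}
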